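\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\K}{\mathsf k}
\newcommand{\R}{\mathcal R}
\newcommand{\So}{\mathcal S}
\newcommand{\GKdim}{\operatorname{GKdim}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Growth of quasi-free algebras]{Quasi-free algebras\\ growth via the ring at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

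\begin{abstract}
We determine the possible growth rates of finitely generated quasi-free (formally smooth) algebras over an arbitrary field. The growth is either exponential or of order exactly $n^d$ for an integer $d$. The integer $d$ is the length of the socle series of a von Neumann regular ring attached to the algebra, its ring at infinity. No grading or normal form is assumed. It follows that an infinite-dimensional simple algebra of this kind has exponential growth. It also follows that every finitely generated twisted Calabi-Yau algebra of dimension one is noetherian and finite over its centre.
\end{abstract}

\maketitle

\section{Introduction}

An algebra $A$ over a field $\K$ is called \emph{quasi-free}, or \emph{formally smooth}, if the bimodule
\[
\Omega=\ker\big(A\otimes A\longrightarrow A,\ a\otimes b\mapsto ab\big)
\]
is projective. Equivalently, $A$ has Hochschild cohomological dimension at most one.

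These algebras were studied by Schelter~\cite{schelter} and by Cuntz and Quillen~\cite{cq}. They are the coordinate rings of the smooth noncommutative spaces of Kontsevich and Rosenberg~\cite{kr}. The class contains path algebras, Leavitt path algebras of finite graphs and coordinate rings of smooth affine curves. It is closed under free products and universal localisation.

A finitely generated algebra can have any real number $\alpha\geq 2$ as its Gelfand-Kirillov (GK) dimension~\cite{kl}, and even a quadratic algebra can have intermediate growth (see~\cite{is}). A basic problem in the theory of growth is whether homological regularity excludes this behaviour. For graded algebras one can use the rationality of the Hilbert series, as in the work of Stephenson and Zhang~\cite{sz} and of Reyes and Rogalski~\cite{rr2}. Without a grading this tool is lost, and the first case of the problem is the following.

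\begin{quote}
\emph{Must a finitely generated quasi-free algebra have either exponential growth or integer GK-dimension?}
\end{quote}

As far as we know, the ungraded cases settled so far all rest on an explicit description of the algebra. Ufnarovskij's count of cycles~\cite{ufn} applies when there is a finite Gr\"obner basis. Alahmadi, Alsulami, Jain and Zelmanov~\cite{aajz} treated Leavitt path algebras, and Preusser~\cite{preusser} treated their analogues for hypergraphs. For group algebras the answer follows from Dunwoody's theorem~\cite{dunwoody}, which forces the group to be virtually free.

We answer the question affirmatively in general. Our tool is the ring
\[
\R=\big\{T\in \End_\K(A) \ \big|\ b\mapsto T(ab)-aT(b) \text{ has finite rank for all } a\in A\big\}\big/\mathcal F,
\]
where $\mathcal F$ is the ideal of operators of finite rank. Up to a change of sides, this is Efimov's ring of functions on the formal punctured neighbourhood of infinity~\cite[\S 5]{efimov}. We call it the \emph{ring at infinity}. Operators modulo finite rank were also used by Elek and Samet-Vaillant~\cite{elek} to study ends of algebras.

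For a finitely generated quasi-free algebra $A$, we prove that $\R$ is von Neumann regular and that its lattice of ideals has finite length (Theorems~\ref{regular} and~\ref{chain}). Thus $\R$ resembles the regular rings built from noncommutative power series in~\cite{agp,ab}. If the socle series of $\R$ stops short of $\R$, then $A$ has exponential growth. If it reaches $\R$ in exactly $d$ steps, then $A$ has growth of order $n^d$ (Theorem~\ref{main}).

We give two applications. First, if $A\neq 0$ has subexponential growth, then it has a non-zero finite-dimensional module (Corollary~\ref{simple}). The second concerns twisted Calabi-Yau algebras. Reyes and Rogalski~\cite{rr1} characterised those of dimension zero. In dimension one they treated locally finite graded algebras, which they showed to be noetherian. We prove that every finitely generated twisted Calabi-Yau algebra of dimension one is a finite product of hereditary orders over affine Dedekind domains (Corollary~\ref{cy}). We do not treat algebras which are not finitely generated.

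Quasi-free algebras are hereditary, but the weaker hypothesis would not suffice for these results. For example, in characteristic zero the Weyl algebra $\K\langle x,y\rangle/(xy-yx-1)$ is hereditary and has quadratic growth, yet it has no non-zero finite-dimensional module.

Section~\ref{sec2} introduces almost linear maps and shows how to construct them over a quasi-free algebra. Section~\ref{sec3} proves the two structure theorems for $\R$. Section~\ref{sec4} relates the ideals of $\R$ to growth, and contains the main theorem and its applications.

\subsection{Notations}
Algebras are associative and unital, and $\otimes$ means $\otimes_\K$. We fix a finitely generated algebra $A$ and a finite-dimensional generating subspace $V$ with $1\in V$. Put $A_0=\K$, $A_n=V^n$ for $n>0$, and $A_n=0$ for $n<0$. The growth of $A$ is \emph{exponential} if $\lim_n(\dim A_n)^{1/n}>1$, and \emph{subexponential} otherwise.

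\section{Algebras and almost linear maps}\label{sec2}

\subsection{Almost linear maps}

By a \emph{free module} we mean a left $A$-module $M=A\otimes Y$, where $Y$ is a finite-dimensional vector space with a chosen basis. It is filtered by the subspaces $M_n=A_n\otimes Y$. The letters $L,M,N$ denote free modules, and all maps are $\K$-linear.

For a map $T:M\to N$ define
\[
\partial T:V\otimes M\longrightarrow N,\qquad \partial T(v\otimes b)=T(vb)-vT(b).
\]
The map $T$ is determined by $\partial T$ and its restriction to $M_0$. The \emph{defect} of $T$ is the subspace $\df T=\im\partial T$. We call $T$ \emph{almost linear} if $\df T$ is finite-dimensional. Direct calculation gives
\begin{equation}\label{defect}
\df(ST)\subseteq \df S+S(\df T),\qquad T(ab)-aT(b)\in A_n\df T\quad(a\in A_n).
\end{equation}
So almost linear maps are closed under composition. Maps of finite rank are almost linear, and we write $S\equiv T$ when $S-T$ has finite rank.

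We say that $T$ has \emph{degree at most} $u\in\mathbb Z$ if $T(M_n)\subseteq N_{n+u}$ for all $n$. For $n\geq0$ we have
\begin{equation}\label{step}
T(M_{n+1})\subseteq VT(M_n)+\df T.
\end{equation}
Hence $T$ has degree at most $u\geq 0$ whenever $T(M_0)+\df T\subseteq N_u$. In particular, every almost linear map has degree at most $u$ for some $u$. An almost linear map of degree at most $-1$ is called \emph{lowering}.

\begin{lemma}\label{small}
\leavevmode
\begin{enumerate}[\upshape(1)]
\item Suppose $T:M\to N$ satisfies $\df T\subseteq N_a$ and $T(M_m)=0$, where $m\geq a\geq 0$. Then $T$ has degree at most $a-m-1$, and so it is lowering.
\item If $t:M\to M$ is lowering, then $f(t)$ is a well-defined almost linear map for every $f\in\K[[x]]$. In particular, $1-t$ has an almost linear inverse.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (\ref{step}) we have $T(M_{m+1})\subseteq N_a$, and then $T(M_{m+1+j})\subseteq N_{a+j}$ by induction on $j$.

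(2) The map $t^{n+1}$ vanishes on $M_n$, so $f(t)$ is defined. If $\df t\subseteq M_a$, then (\ref{defect}) gives $\df t^j\subseteq M_a$ for all $j$. Hence $\df f(t)\subseteq M_a$.
\end{proof}

\subsection{Quasi-free algebras}

\emph{From now on $A$ is quasi-free.} The bimodule map
\[
A\otimes V\otimes A\longrightarrow\Omega,\qquad x\otimes w\otimes y\longmapsto xw\otimes y-x\otimes wy,
\]
is surjective, so it has a bimodule section. Composing the derivation $a\mapsto a\otimes1-1\otimes a$ with this section, we obtain a derivation $\delta:A\to A\otimes V\otimes A$ such that
\begin{equation}\label{fox}
\delta(a)=\sum x\otimes w\otimes y\quad\Longrightarrow\quad a\otimes 1-1\otimes a=\sum (xw\otimes y-x\otimes wy).
\end{equation}
We fix $\delta$, and an integer $c\geq1$ with $\delta(V)\subseteq A_c\otimes V\otimes A_c$.

For $M=A\otimes Y$, tensoring with $Y$ gives a map $\delta:M\to A\otimes V\otimes M$. It vanishes on $M_0$ and satisfies $\delta(ab)=a\delta(b)+\delta(a)b$ for $a\in A$ and $b\in M$.

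\begin{deff}
For a map $\xi:V\otimes M\to N$, let $\theta(\xi):M\to N$ be the composite of $\delta$ with the map $x\otimes w\otimes b\mapsto x\,\xi(w\otimes b)$. We say that $\xi$ is \emph{$m$-deep} if it vanishes on $V\otimes M_m$. For $T:L\to M$ we write $\xi\cdot T=\xi\circ(1\otimes T)$.
\end{deff}

The map $\theta(\xi)$ vanishes on $M_0$. If $v\in V$ and $\delta(v)=\sum x\otimes w\otimes y$ with $x,y\in A_c$, then
\begin{equation}\label{dtheta}
\partial\theta(\xi)(v\otimes b)=\sum x\,\xi(w\otimes yb).
\end{equation}

\begin{lemma}\label{theta}
Let $\xi:V\otimes M\to N$ be a map.
\begin{enumerate}[\upshape(1)]
\item We have $\df\theta(\xi)\subseteq A_c\im\xi$. So $\theta(\xi)$ is almost linear if $\xi$ has finite rank.
\item If $\theta(\xi)$ vanishes on a subspace $F$ and $\xi$ vanishes on $V\otimes A_mF$, then $\theta(\xi)$ vanishes on $A_{m-c+1}F$. In particular, if $\xi$ is $m$-deep, then $\theta(\xi)$ vanishes on $M_{m-c}$.
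\item For any map $p:M\to N$ we have $\theta(\partial p)=p-p'$, where $p'$ is the $A$-linear map which agrees with $p$ on $M_0$.
\item For every almost linear $T:L\to M$ there is an $m$ such that $\theta(\xi)T=\theta(\xi\cdot T)$ for all $m$-deep $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (\ref{dtheta}). In (2), the same formula shows that $\partial\theta(\xi)$ vanishes on $V\otimes A_{m-c}F$, and the claim follows by induction. Part (3) follows from (\ref{fox}).

(4) Choose $m$ so large that, for every $m$-deep $\xi$, the map $\theta(\xi)$ kills $T(L_0)+\df T$ and $\xi$ kills $V\otimes A_c\df T$. Then both $\theta(\xi)T$ and $\theta(\xi\cdot T)$ vanish on $L_0$. In the notation of (\ref{dtheta}), and using (\ref{defect}),
\[
\partial\big(\theta(\xi)T\big)(v\otimes b)=\sum x\,\xi(w\otimes yT(b))=\sum x\,\xi(w\otimes T(yb))=\partial\theta(\xi\cdot T)(v\otimes b).
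\]
So the two maps coincide.
\end{proof}

\subsection{Regular rings}

A ring $R$ is (von Neumann) \emph{regular} if $z\in zRz$ for all $z\in R$. We use the following standard facts about a regular ring $R$ (see~\cite[Chapters 1 and 2]{goodearl}).
\begin{itemize}
\item For every rectangular matrix $z$ over $R$ there is a matrix $y$ with $z=zyz$.
\item A finitely generated submodule of a projective module is a direct summand. So the kernel and image of a map between finitely generated projective modules are direct summands.
\item If $P$ is finitely generated projective and $I$ is an ideal, then every finite direct sum decomposition of $P/PI$ lifts to one of $P$.
\end{itemize}
In particular, a finitely generated projective module of infinite length is a direct sum of any prescribed finite number of non-zero submodules.

\begin{deff}
The \emph{socle series} of $R$ is the chain of ideals $0=\So_0\subseteq\So_1\subseteq\cdots$ with $\So_{i+1}/\So_i=\soc(R/\So_i)$. If $\So_d=R$ for some integer $d$, then the least such $d$ is the \emph{Loewy length} of $R$.
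\end{deff}

When the Loewy length is finite, every non-zero $R$-module has a simple submodule.

\section{The ring at infinity of a quasi-free algebra}\label{sec3}

\begin{deff}
The \emph{ring at infinity} $\R$ of $A$ is the ring of almost linear maps $A\to A$ modulo the maps of finite rank.
\end{deff}

The right multiplications $\rho_a:b\mapsto ba$ give a homomorphism $A^{\mathrm{op}}\to\R$. We have $\R=0$ if and only if $A$ is finite-dimensional.

\begin{example}
For $A=\K[x]$ we have $\R\cong\K((x^{-1}))$; see~\cite[\S 5]{efimov}. The element $x^{-1}$ is represented by the lowering map $f\mapsto (f-f(0))/x$.
\end{example}

\begin{thm}\label{regular}
The ring $\R$ is regular.
\end{thm}

\begin{proof}
Let $T:A\to A$ be almost linear, and put $W=\im T$ and $F=\df T$. Then $VW\subseteq W+F$. Choose $a$ with $T(1)\in A_a$ and $A_cF\subseteq A_a$. Choose $m\geq a+c$ for which Lemma~\ref{theta}(4) holds for $T$.

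Let $\pi$ be a projection of $W$ onto $W\cap A_{m+1}$, and put $\xi=\partial(T-\pi T)$. This map has finite rank. Since $\pi T(1)=T(1)$, Lemma~\ref{theta}(3) gives $\theta(\xi)=T-\pi T\equiv T$. Explicitly,
\[
\xi(v\otimes b)=(1-\pi)T(vb)-v(1-\pi)T(b)\in W+F.
\]
If $T(b)\in A_m$, then $T(vb)\in A_{m+1}$, and so $\xi(v\otimes b)=0$. Now $T$ embeds $A/T^{-1}(A_m)$ in $A/A_m$. Hence $\xi=\kappa\cdot T$ for an $m$-deep map $\kappa$ with $\im\kappa=\im\xi$. As this image lies in $W+F$, we can write $\kappa=T\eta+\zeta$, where $\eta$ and $\zeta$ are $m$-deep maps of finite rank and $\im\zeta\subseteq F$.

Put $S=\theta(\eta)$ and $\sigma=\theta(\kappa)-TS$. Then $\sigma$ vanishes on $A_{m-c}$. By (\ref{dtheta}),
\[
\partial\sigma(v\otimes b)=\sum\Big(xT\eta(w\otimes yb)-T\big(x\,\eta(w\otimes yb)\big)+x\,\zeta(w\otimes yb)\Big)-\partial T(v\otimes Sb),
\]
which lies in $A_cF\subseteq A_a$ by (\ref{defect}). By Lemma~\ref{small}, $\sigma$ is lowering and $(1-\sigma)^{-1}$ is almost linear. Moreover $T\equiv\theta(\kappa\cdot T)=\theta(\kappa)T$, that is,
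\begin{equation}\label{nearly}
TST\equiv(1-\sigma)T.
\end{equation}

Thus $\sigma T\equiv T(1-ST)$, so $\sigma(W)\subseteq W+A_g$ for some $g$. Since $\sigma(A_g)\subseteq A_g$, the map $(1-\sigma)^{-1}=\sum_j\sigma^j$ also sends $W$ into $W+A_g$. By (\ref{nearly}), the restriction of $TS-(1-\sigma)$ to $W+A_g$ has finite rank. Therefore $TS(1-\sigma)^{-1}T\equiv T$.
\end{proof}

Almost linear maps between free modules, taken modulo finite rank, are the same as rectangular matrices over $\R$. We use the following conventions. For an ideal $I$ of $\R$, we write $T\in I$ if all entries of the matrix of $T$ lie in $I$. We write $S\lesssim T$ if $S\equiv\alpha T\beta$ for some almost linear maps $\alpha,\beta$. An \emph{idempotent} is an almost linear map $e:M\to M$ with $e^2\equiv e$. The image of its matrix is a finitely generated projective right $\R$-module $P_e$, and every such module arises in this way. Note that $f\lesssim e$ if $P_f$ is isomorphic to a direct summand of $P_e$.

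Consider the vector spaces
\[
K=\{z:A\to A\mid z(1)\in A_{2c},\ \df z\subseteq A_{2c}\},\qquad K'=\{z\in K\mid z(A_{4c})=0\}.
\]
Elements of $K$ have degree at most $2c$, so $K/K'$ embeds in $\Hom_\K(A_{4c},A_{6c})$. Put $r=\dim K/K'<\infty$.

The next lemma is the main step. At the cost of enlarging the matrix, it replaces any idempotent by one whose entries lie in the fixed space $K$.

\begin{lemma}\label{normal}
Let $e:M\to M$ be an idempotent. There is a finite-dimensional subspace $F\supseteq M_0$ such that $e$ preserves each $F_n=A_nF$, and such that the following holds for all large $m$. There are a free module $N$, an $A$-linear map $\mu:N\to M$ with $\mu(N_0)=F_{m+2}$, and a map $\xi:V\otimes M\to N_0$ vanishing on $V\otimes F_m$, such that $\Delta=\theta(\xi):M\to N$ satisfies:
\begin{enumerate}[\upshape(1)]
\item $\mu\Delta\equiv1$;
\item the entries of $E=\Delta e\mu$ lie in $K$.
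\end{enumerate}
In particular, $E$ is an idempotent and $e\lesssim E\lesssim e$.
\end{lemma}

\begin{proof}
Put $G=M_0+\df e+\im(e^2-e)$ and $F=G+e(G)$. Then $e(F)\subseteq F$ and $\df e\subseteq F$, so $e(F_n)\subseteq F_n$ for all $n$. Let $m$ be so large that $F\subseteq M_{m-c}$.

Let $p$ be a projection of $M$ onto $F_{m+1}$. Then $\partial p$ vanishes on $V\otimes F_m$ and takes values in $F_{m+2}$. Put $N=A\otimes F_{m+2}$, let $\mu(a\otimes y)=ay$, and let $\xi$ be $-\partial p$, regarded as a map into $N_0=F_{m+2}$. By Lemma~\ref{theta}(3), $\mu\Delta=1-p$. This proves (1).

By Lemma~\ref{theta}, $\df\Delta\subseteq N_c$, and $\Delta$ vanishes on $F$ and hence on $F_{m-c+1}$. Induction gives $\Delta(F_{m-c+1+j})\subseteq N_{c+j-1}$ for $j\geq1$. Taking $j=c+1$, we get
\[
E(N_0)\subseteq\Delta(F_{m+2})\subseteq N_{2c}.
\]
Finally, $\df(e\mu)\subseteq\df e\subseteq F$, so $\df E\subseteq\df\Delta+\Delta(F)\subseteq N_c$. This proves (2).
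\end{proof}

The coordinates of $\xi$ are $m$-deep functionals $\lambda:V\otimes M\to\K$, and the coordinates of $\Delta$ are the corresponding maps $\theta(\lambda):M\to A$. By Lemmas~\ref{theta} and~\ref{small}(1), these maps have degree at most $2c-m-1$.

\begin{lemma}\label{perturb}
Let $E:N\to N$ be an idempotent with entries in $K$, and let $Z:N\to N$ have entries in $K'$. Then $1-EZ$ has an almost linear inverse and
\[
E\equiv(1-EZ)^{-1}E(E-Z)E.
\]
In particular, $E\lesssim E-Z$.
\end{lemma}

\begin{proof}
The map $EZ$ vanishes on $N_{4c}$, and $\df(EZ)\subseteq N_{2c}+E(N_{2c})\subseteq N_{4c}$. So Lemma~\ref{small} applies to $EZ$. It remains to note that $E(E-Z)E\equiv(1-EZ)E$.
\end{proof}

For an idempotent $e$, let $\tau(e)$ be the subspace of $K/K'$ spanned by the classes of all $z\in K$ with $z\lesssim e$. Clearly $f\lesssim e$ implies $\tau(f)\subseteq\tau(e)$.

\begin{thm}\label{chain}
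\leavevmode
\begin{enumerate}[\upshape(1)]
\item For every idempotent $e$ there is an integer $B\geq1$ such that $e\lesssim f^{\oplus B}$ for all idempotents $f$ with $\tau(e)\subseteq\tau(f)$.
\item Every chain of ideals of $\R$ has length at most $r$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Fix $E$ as in Lemma~\ref{normal}, say of size $s\times s$. The classes of its entries lie in $\tau(e)\subseteq\tau(f)$. Choose $z_1,\dots,z_r\in K$ with $z_i\lesssim f$ whose classes span $\tau(f)$. Then $E-Z=\sum_i z_iC_i$ for some scalar matrices $C_i$ and some $Z$ with entries in $K'$. By Lemma~\ref{perturb},
\[
e\lesssim E\lesssim\sum_i z_iC_i\lesssim\bigoplus_i z_i^{\oplus s}\lesssim f^{\oplus rs}.
\]
The number $rs$ does not depend on $f$.

(2) For an ideal $I$, the subspaces $\tau(f)$, where $f\in I$ is an idempotent, form a directed family. Let $\tau(I)$ be its largest member. If $\tau(J)\subseteq\tau(I)$, then by (1) every idempotent in $J$ lies in $I$. Since $\R$ is regular, this gives $J\subseteq I$. Thus $\tau$ sends a strictly increasing chain of ideals to a strictly increasing chain of subspaces of $K/K'$.
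\end{proof}

We shall also need lowering maps in every corner of every factor ring of $\R$.

\begin{lemma}\label{lower}
Let $I$ be an ideal of $\R$ and let $e\notin I$ be an idempotent. For every $u\geq1$ there is an almost linear map $t\notin I$ of degree at most $-u$ with $t\equiv ete$.
\end{lemma}

\begin{proof}
Fix elements $z_i\equiv\alpha_ie\beta_i$ of $K$, $1\leq i\leq r$, whose classes span $\tau(e)$. Apply Lemma~\ref{normal} with $m$ large, and write $E-Z=\sum_iz_iC_i$ as in the previous proof. Since $E\Delta e\equiv\Delta e$, Lemma~\ref{perturb} gives
\[
e\equiv\mu E\Delta e\equiv\mu(1-EZ)^{-1}E(E-Z)\Delta e.
\]
Hence $(E-Z)\Delta e\notin I$. So $t=e\beta_i\theta(\lambda)e\notin I$ for some $i$ and some coordinate $\lambda$ of $\xi$. The maps $e$ and $\beta_i$ do not depend on $m$, while $\theta(\lambda)$ has degree at most $2c-m-1$. So $t$ has degree at most $-u$ when $m$ is large.
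\end{proof}

\section{Growth of quasi-free algebras and their rings at infinity}\label{sec4}

For an almost linear map $T:M\to N$ put
\[
\gamma_T(n)=\dim T(M_n).
\]
We also need a version of this function modulo an ideal $I$ of $\R$. Write $H(M)=(V\otimes M)^*$. Let $H^n(M)$ be the subspace of $n$-deep functionals, and put
\[
H_I(M)=\{\lambda\in H(M)\mid\theta(\lambda)\in I\}.
\]
We omit $M$ when it is clear. Define $\gamma^I_T(n)$ to be the dimension of the image of $H(N)\cdot T$ in $H(M)/(H_I+H^n)$. Both functions are non-decreasing. Since $H(M)/H^n=(V\otimes M_n)^*$, we have
\begin{equation}\label{compare}
\gamma_T^I(n)\leq\dim V\cdot\gamma_T(n).
\end{equation}
In what follows, constants implied by $O(\cdot)$ may depend on the maps involved, but not on $n$.

\begin{lemma}\label{growth}
Let $g$ denote either $\gamma$ or $\gamma^I$.
\begin{enumerate}[\upshape(1)]
\item We have $g_{S+T}\leq g_S+g_T$ and $g_{S\oplus T}=g_S+g_T$.
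\item If $T\equiv0$, then $g_T$ is bounded. If $T\in I$, then $\gamma^I_T$ is bounded.
\item If $\beta$ has degree at most $u\in\mathbb Z$, then $g_{\alpha T\beta}(n)\leq g_T(n+u)+O(1)$.
\item If $e\notin I$ is an idempotent, then $\gamma_e^I(n)\geq n/(5c+2)-O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear, as are (2) and (3) for $\gamma$. If $T\in I$, then Lemma~\ref{theta}(4) gives $\lambda\cdot T\in H_I$ for all $\lambda$ in a subspace of finite codimension. This proves (2) for $\gamma^I$.

(3) We may omit $\alpha$, since composing with it on the left can only shrink $H(N)\cdot T\beta$. Choose $m$ as in Lemma~\ref{theta}(4) for $\beta$. The subspace $G=(H(N)\cdot T)\cap H^m$ has finite codimension in $H(N)\cdot T$. Suppose $n+u\geq m$, and let $\lambda=\lambda_1+\lambda_2\in G$ with $\lambda_1\in H_I$ and $\lambda_2\in H^{n+u}$. Then $\lambda_1$ is $m$-deep, so $\lambda_1\cdot\beta\in H_I$. Also $\lambda_2\cdot\beta\in H^n$. Hence the image of $G\cdot\beta$ modulo $H_I+H^n$ has dimension at most $\gamma_T^I(n+u)$.

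(4) Put $C=5c+2$ and use the notation of Lemma~\ref{normal}. Let $H_F^n$ be the space of functionals vanishing on $V\otimes F_n$. For each coordinate $\lambda$ of $\xi$ we have $\lambda\cdot e\in H_F^m$. We claim that, for $m$ large, some $\lambda\cdot e$ lies outside $H_I+H_F^{m+C}$.

Otherwise $\xi\cdot e=\xi_1+\xi_2$, where the coordinates of $\xi_1$ lie in $H_I$ and those of $\xi_2$ lie in $H_F^{m+C}$. By Lemma~\ref{theta}(4),
\[
E=\theta(\xi_1)\mu+Z,\qquad\text{where } Z=\theta(\xi_2)\mu.
\]
By Lemma~\ref{theta}, $\df Z\subseteq N_c$, and $\theta(\xi_2)$ vanishes on $F_{m+4c+2}=\mu(N_{4c})$. So $Z$ has entries in $K'$. Lemma~\ref{perturb} now gives $e\lesssim\theta(\xi_1)\mu\in I$, a contradiction.

Let $\ell(n)$ be the dimension of the image of $H(M)\cdot e$ modulo $H_I+H_F^n$. The claim gives $\ell(m+C)\geq\ell(m)+1$ for all large $m$. If $F\subseteq M_h$, then $H^{n+h}\subseteq H_F^n$, so $\gamma_e^I(n+h)\geq\ell(n)$. The result follows.
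\end{proof}

The slope in Lemma~\ref{growth}(4) is independent of $e$. This yields a criterion for finite length.

\begin{lemma}\label{length}
Let $I$ be an ideal of $\R$, let $e$ be an idempotent, and let $t\equiv ete$ be lowering. If $t$ acts injectively on $P_e/P_eI$, then this module has finite length.
\end{lemma}

\begin{proof}
By regularity, $t$ is a split monomorphism on $P_e/P_eI$. So $e-set\in I$ for some $s$. Lemma~\ref{growth} gives
\[
\gamma_e^I(n)\leq\gamma_{set}^I(n)+O(1)\leq\gamma_e^I(n-1)+O(1),
\]
and hence $\gamma_e^I(n)=O(n)$.

Suppose $P_e/P_eI$ has infinite length. Then for every $l$ there are idempotents $f_1,\dots,f_l\notin I$ with $f_1\oplus\dots\oplus f_l\lesssim e$. By Lemma~\ref{growth}, $\gamma_e^I(n)\geq ln/(5c+2)-O(1)$. This is impossible for large $l$.
\end{proof}

Let $\So_0\subseteq\So_1\subseteq\cdots$ be the socle series of $\R$. We first treat the case where it reaches $\R$.

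\begin{lemma}\label{layers}
Suppose $\R$ has finite Loewy length, and let $i\geq0$.
\begin{enumerate}[\upshape(1)]
\item If $T\in\So_i$, then $\gamma_T(n)=O(n^i)$.
\item If $e\notin\So_i$ is an idempotent, then there is an $\varepsilon>0$ with $\gamma_e(n)\geq\varepsilon n^{i+1}$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $i$, the case $i=0$ being clear. Let $i\geq1$. By regularity, $T\lesssim e$ for an idempotent $e\in\So_i$. The module $P_e/P_e\So_{i-1}$ is a finite direct sum of simple modules. Lifting this decomposition and using Lemma~\ref{growth}, we may assume that it is simple.

By Lemma~\ref{lower} there is a lowering map $t\equiv ete$ outside $\So_{i-1}$. It induces an automorphism of this simple module. So $z=e-set\in\So_{i-1}$ for some $s$. Therefore
\[
\gamma_e(n)\leq\gamma_{set}(n)+\gamma_z(n)\leq\gamma_e(n-1)+O(n^{i-1}),
\]
and so $\gamma_e(n)=O(n^i)$.

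(2) We use induction again. The case $i=0$ follows from Lemma~\ref{growth}(4) and (\ref{compare}). Let $i\geq1$, and put $\overline\R=\R/\So_{i-1}$ and $P=P_e/P_e\So_{i-1}$. We may replace $P_e$ by any direct summand which is non-zero modulo $\So_i$. So we may assume that $P/P\So_i$ is simple.

The socle of $P$ is $P\So_i$, and it is non-zero. It has finitely many homogeneous components, because the homogeneous components of $\soc\overline\R$ are ideals and Theorem~\ref{chain}(2) applies. A component of finite length is a direct summand of $P$. After removing these summands, we may assume that every non-zero homogeneous component of $\soc P$ has infinite length.

Choose a lowering map $t\equiv ete$ outside $\So_i$. Let $X$ be the kernel of $t$ on $P$, and let $X'$ be a complement of $tP$ in $P$. Then
\begin{equation}\label{kercoker}
P\cong X\oplus tP,\qquad P=X'\oplus tP.
\end{equation}
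Since $t$ is an automorphism of $P/P\So_i$, both $X$ and $X'$ are finitely generated submodules of $\soc P$.

\smallskip
\noindent\emph{Claim.} Every simple submodule $W$ of $P$ has greater multiplicity in $X$ than in $X'$.
\smallskip

Let $l$ and $l'$ be these multiplicities, and suppose that $l\leq l'$. Let $J$ be the annihilator of $W$ in $\R$. The other homogeneous components of $\soc\overline\R$ annihilate $W$. Hence $W'J=W'$ for every simple submodule $W'\not\cong W$ of $P$. It follows that
\[
X/XJ\cong W^l,\qquad X'/X'J\cong W^{l'}.
\]
Also $P/PJ$ has infinite length, since every finite power of $W$ is a direct summand of it.

Choose an idempotent $f:A\to A$ with $f\overline\R\cong W$. Choose almost linear maps $\alpha\equiv f^{\oplus l}\alpha e$ and $\beta\equiv e\beta f^{\oplus l}$ which induce, modulo $J$, a projection $P/PJ\to X/XJ\cong W^l$ and an embedding $W^l\to X'/X'J$, respectively. By Lemma~\ref{lower} there is a map $t_0\equiv ft_0f$ outside $J$ whose degree is so negative that $t'=\beta t_0^{\oplus l}\alpha$ is lowering. The map $t_0$ induces an automorphism of $W$. So $t+t'$ is lowering and acts injectively on $P/PJ=P_e/P_eJ$. This contradicts Lemma~\ref{length} and proves the claim.

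By the claim, $X\cong X'\oplus Q$ with $Q\neq0$. Now (\ref{kercoker}) gives $P\cong P\oplus Q$. So there are an idempotent $q\notin\So_{i-1}$ and almost linear maps $\alpha',\beta'$ with
\[
(e\oplus q)-\alpha'e\beta'\in\So_{i-1}.
\]
By (1) and Lemma~\ref{growth}, there is a $u\geq1$ such that
\[
\gamma_e(n)+\gamma_q(n)\leq\gamma_e(n+u)+O(n^{i-1}).
\]
The induction hypothesis applies to $q$. Hence $\gamma_e(n+u)-\gamma_e(n)\geq\varepsilon'n^i$ for some $\varepsilon'>0$ and all large $n$. Summing these inequalities proves (2).
\end{proof}

We can now determine the growth of $A$.

\begin{thm}\label{main}
Let $A$ be a finitely generated quasi-free algebra over a field, with ring at infinity $\R$. The following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $A$ has subexponential growth;
\item $\R$ has finite Loewy length;
\item $A$ has finite GK-dimension.
\end{enumerate}
If these hold and $d$ is the Loewy length of $\R$, then there are constants $C_1,C_2>0$ with
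\[
C_1n^d\leq\dim A_n\leq C_2n^d\qquad(n\geq1).
\]
In particular, $\GKdim A=d$ is an integer.
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) By Theorem~\ref{chain}(2), the socle series stabilises after finitely many steps at an ideal $I$. Suppose $I\neq\R$. The ring $\R/I$ has zero socle, so all its non-zero finitely generated projective modules have infinite length.

Among the idempotents $e\notin I$, choose one with $\dim\tau(e)$ minimal. Let $B$ be as in Theorem~\ref{chain}(1). Decompose $P_e/P_eI$ into $2B$ non-zero summands and lift the decomposition. We obtain $P_e\cong P_{f_1}\oplus\dots\oplus P_{f_{2B}}$, where no $f_j$ lies in $I$. By minimality $\tau(f_j)=\tau(e)$, and so $e\lesssim f_j^{\oplus B}$ for every $j$. Therefore
\[
e^{\oplus2B}\lesssim\bigoplus_{j=1}^{2B}f_j^{\oplus B}\lesssim e^{\oplus B}.
\]
By Lemma~\ref{growth}, there are $u,b\geq1$ with $2\gamma_e(n)\leq\gamma_e(n+u)+b$, that is,
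\[
\gamma_e(n+u)-b\geq2(\gamma_e(n)-b).
\]
The function $\gamma_e$ is unbounded, because $e$ has infinite rank. Hence it grows exponentially. It is at most a constant multiple of $\dim A_n$, which contradicts (1).

(2) $\Rightarrow$ (3) If $d=0$, then $\R=0$ and $A$ is finite-dimensional. If $d\geq1$, then the identity map of $A$ lies in $\So_d$ but not in $\So_{d-1}$. Since $\gamma_1(n)=\dim A_n$, Lemma~\ref{layers} gives both of the stated bounds.

(3) $\Rightarrow$ (1) This is clear.
\end{proof}

\begin{example}
Every $d\geq1$ occurs. Take the quiver $1\to2\to\dots\to d$ and add a loop at each vertex. Its path algebra is quasi-free and has growth of order $n^d$. Theorem~\ref{main} also applies to every universal localisation of the path algebra of a finite quiver at finitely many maps between finitely generated projective modules.
\end{example}

The first application comes from a closer look at a simple factor ring of $\R$.

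\begin{cor}\label{simple}
A non-zero finitely generated quasi-free algebra of subexponential growth has a non-zero finite-dimensional module. In particular, a finitely generated simple quasi-free algebra is finite-dimensional or has exponential growth.
\end{cor}

\begin{proof}
We may assume $\R\neq0$. Let $I$ be a maximal ideal of $\R$. By Theorem~\ref{main}, the simple ring $\R/I$ has non-zero socle. So it is a matrix ring over a division ring $D=e\R e/eIe$, for some idempotent $e:A\to A$.

Choose a lowering map $t\equiv ete$ outside $I$, and choose $s$ with $e-st\in I$. Fix $a$ such that $A_a$ contains $\df t$ and $\im(et-te)$. Then $\im(et^j-t^je)\subseteq A_a$ for all $j$. So $ef(t)\equiv f(t)e$ for all $f\in\K[[x]]$, and $f\mapsto f(t)e$ defines a homomorphism $\K[[x]]\to D$. As $t$ is invertible in $D$, it extends to an embedding of the field $\K((x))$ in $D$. We show that $D$ has finite right dimension over this field.

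Choose $m$ as in Lemma~\ref{theta}(4) for $s$, and write $H(A)=H^m\oplus G$, where $G$ is finite-dimensional. For $\lambda\in H^m$ write $\lambda\cdot s=\lambda_1+\nu_1$, with $\lambda_1\in H^m$ and $\nu_1\in G$. Modulo $I$ we have
\[
\theta(\lambda)e=\theta(\lambda)st=\theta(\nu_1)t+\theta(\lambda_1)et.
\]
Repeating this step with $\lambda_1$, and so on, we get $\nu_j\in G$ and $\lambda_j\in H^m$ for all $j\geq1$. Expanding the $\nu_j$ in a basis $\mathcal B$ of $G$, we can write
\[
\sum_{j\geq1}\theta(\nu_j)t^j=\sum_{\nu\in\mathcal B}\theta(\nu)f_\nu(t),\qquad f_\nu\in\K[[x]].
\]
Let $z$ be $\theta(\lambda)e$ minus this map. For every $n\geq1$, $z$ is congruent modulo $I$ to
\[
z_n=\theta(\lambda_n)t^n-\sum_{j>n}\theta(\nu_j)t^j.
\]
The map $z_n$ vanishes on $A_{n-1}$, and $\df z_n\subseteq A_{a+c}$ by (\ref{defect}). Choose $y$ with $z\equiv zyz$. By (\ref{defect}) and Lemma~\ref{small}, $1-yz_n$ is invertible for large $n$. Since $z(1-yz_n)\equiv zy(z-z_n)\in I$, we get $z\in I$. Thus all the elements $\theta(\lambda)e$, $\lambda\in H^m$, lie in the right $\K((x))$-subspace $\Theta$ of $\R e/Ie$ spanned by the $\theta(\nu)e$, $\nu\in\mathcal B$.

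Let $u_1,\dots,u_l$ be almost linear maps with $u_j\equiv eu_je$, whose classes in $D$ are right independent over $\K((x))$. By Lemma~\ref{normal}(1), there are arbitrarily deep $\lambda$ with $\theta(\lambda)e\notin I$. For such a $\lambda$, the right $D$-linear map $D\to\R e/Ie$, $u\mapsto\theta(\lambda)u$, is injective. If $\lambda$ is deep enough, then $\theta(\lambda)u_j=\theta(\lambda\cdot u_j)$ and $\lambda\cdot u_j\in H^m$. So the images of the $u_j$ lie in $\Theta$, and $l\leq\dim G$.

It follows that $D$, and hence $\R/I$, embeds in a matrix algebra over $\K((x))$. We obtain a unital homomorphism from $A^{\mathrm{op}}$ to a matrix algebra over a finitely generated commutative $\K$-algebra. Reduction modulo a maximal ideal of the latter gives a non-zero finite-dimensional right $A$-module. Its dual is a left module.
\end{proof}

Write $A^e=A\otimes A^{\mathrm{op}}$. Following~\cite{rr1}, an algebra $A$ is \emph{twisted Calabi-Yau of dimension one} if it is perfect over $A^e$, $\Ext^i_{A^e}(A,A^e)=0$ for $i\neq1$, and $U=\Ext^1_{A^e}(A,A^e)$ is an invertible bimodule. Such an algebra has projective dimension one over $A^e$. So it is quasi-free, and in particular left and right hereditary.

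\begin{cor}\label{cy}
A finitely generated twisted Calabi-Yau algebra $A$ of dimension one has linear growth and is noetherian. It is a finite product of prime hereditary algebras, each of which is a finite module over its centre, an affine Dedekind domain.
\end{cor}

\begin{proof}
We first show that $\R$ is semisimple. The bimodule $U$ is the space of derivations $A\to A\otimes A$ modulo inner ones, with the actions induced by $a*(x\otimes y)*b=xb\otimes ay$. Being invertible, it is finitely generated as a left module. Choose derivations $D_1,\dots,D_g$ which generate it, and which include the components of $\delta$ with respect to a basis of $V$. Choose $a$ with $D_i(V)\subseteq A_a\otimes A_a$ for all $i$.

For $\varphi\in A^*$ put $T_{i,\varphi}=(1\otimes\varphi)D_i$. This map has defect in $A_a$. Let $\Lambda_0\subseteq\R$ be the span of all the $T_{i,\varphi}$, and let $\Lambda$ be the span of those with $\varphi(A_{2a})=0$. Then $\Lambda$ has finite codimension in $\Lambda_0$, and it contains $\theta(\lambda)$ for every $2a$-deep functional $\lambda$. The maps spanning $\Lambda$ vanish on $A_a$. So by Lemma~\ref{small}, $1-\sigma$ is invertible for every $\sigma\in\Lambda$.

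For $v\in V$ we have $\rho_vT_{i,\varphi}=(1\otimes\varphi)(D_i*v)$. Write $D_i*v$ as the sum of a derivation $\sum_ja_j*D_j$ and the inner derivation given by some $\sum w'\otimes w''$. Then
\[
\rho_vT_{i,\varphi}\equiv\sum_jT_{j,\varphi_j}+\sum\varphi(w'')\rho_{w'},\qquad\text{where }\varphi_j(y)=\varphi(a_jy).
\]
The elements $w'$ do not depend on $\varphi$. It follows that $\Lambda$ has finite codimension, say $b$, in $\Lambda'=\sum_{v\in V}\rho_v\Lambda$.

Suppose $e_1,\dots,e_{b+1}$ are non-zero orthogonal idempotents of $\R$. Put $\mathcal L_0=0$ and $\mathcal L_j=\R(e_1+\dots+e_j)$. The images of the subspaces $\Lambda'\cap\mathcal L_j$ in $\Lambda'/\Lambda$ cannot increase strictly at every step. So for some $j\geq1$,
\[
\Lambda'\cap\mathcal L_j\subseteq\Gamma,\qquad\text{where }\Gamma=(\Lambda\cap\mathcal L_j)+\mathcal L_{j-1}.
\]
Thus $\Gamma$ is stable under left multiplication by $\rho_v$ for $v\in V$, and hence by $\rho_y$ for all $y\in A$. Lemma~\ref{normal}(1), applied to the identity of $A$, gives a finite sum $1\equiv\sum_y\rho_y\theta(\lambda_y)$ with the $\lambda_y$ arbitrarily deep. If they are deep enough, then $\theta(\lambda_y)e_j\in\Lambda\cap\mathcal L_j$ by Lemma~\ref{theta}(4). Therefore $e_j\in\Gamma$. Write $e_j=\sigma+z$, with $\sigma\in\Lambda$ and $z\in\mathcal L_{j-1}$. Since $ze_j=0$, we get $(1-\sigma)e_j=0$, so $e_j=0$. This is a contradiction.

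So the regular ring $\R$ is semisimple, and Theorem~\ref{main} gives $\dim A_n=O(n)$.

Next we show that $A$ has no non-zero finite-dimensional left ideal $P$. Such a $P$ would be projective. The functor $\Ext^1_{A^e}(A,-)$ is right exact and commutes with direct sums, so for every left module $X$,
\[
0=\Ext^1_A(P,X)\cong\Ext^1_{A^e}(A,X\otimes P^*)\cong P^*\otimes_AU\otimes_AX.
\]
Taking $X=U^{-1}\otimes_AP$ gives $P^*\otimes_AP=0$. This is false, as evaluation maps that space onto $\K$.

Thus $\dim A_ny\geq n+1$ for every $0\neq y\in A$. In particular, the growth of $A$ is exactly linear, and the number of terms in a direct sum of non-zero left ideals is bounded. A projective module over a left hereditary ring is a direct sum of finitely generated modules~\cite{albrecht}. Hence every left ideal of $A$ is finitely generated. By symmetry, $A$ is noetherian.

A noetherian hereditary ring is a finite product of prime rings and artinian rings~\cite{chatters}. An affine algebra of GK-dimension one satisfies a polynomial identity, and if it is prime then it is a finite module over its centre~\cite{ssw}. An artinian affine PI algebra is finite-dimensional, so $A$ has no artinian factors. Finally, the centre of a hereditary prime PI ring is a Dedekind domain~\cite{rs}. The centre of each factor of $A$ is affine by the Artin-Tate lemma.
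\end{proof}

\end{document}
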